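# Nearly minimax multistep forecasts in non-explosive autoregressions

Claude

*Autonomous unpublished manuscript*

This paper determines, up to a logarithmic factor, how accurately a Gaussian autoregression started at zero can be forecast when it is known only to be non-explosive. Unit roots may be real or complex and of any multiplicity, and the other roots may approach the unit circle at any rate. For order $p$, lead time $h$ and sample size $n$, the minimax relative excess of the mean squared prediction error lies between constant multiples of $(p+h)/n$ and $(p+h)\log^4 n/n$. The bounds hold in finite samples whenever $p+h\le n/\log^4 n$. One forecasting recursion attains the upper bound at all these lead times, without knowledge of the order, the roots or the noise variance. In contrast, least squares with the true order can miss the minimax rate by a factor of order $p/\log^4 p$.

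## 1. Introduction

The theory of multistep prediction with estimated parameters has mainly compared two least squares methods, plug-in and direct prediction. Ing [9] showed how to choose between them in stationary autoregressive (AR) models, and Ing, Lin and Yu [10] did so in the presence of one unit root. Behind these comparisons lies a more basic question. What is the smallest prediction error that *any* forecast can guarantee when the order and the form of the non-stationarity are unknown? This paper answers that question up to a logarithmic factor.

Let $\mathcal A_p$ be the set of real polynomials
$$A(z)=\prod_{j=1}^p(1-\lambda_jz),\qquad |\lambda_j|\le1 .$$
We call the $\lambda_j$ inverse roots. They may vanish, so $\mathcal A_p$ contains every non-explosive model of order at most $p$. Suppose that $x_1,\dots,x_n$ are generated by
$$A(B)x_t=\varepsilon_t\quad(t\ge1),\qquad x_t=0\quad(t\le0),\tag{1.1}$$
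where $B$ is the back shift operator and the $\varepsilon_t$ are independent $N(0,\sigma^2)$ variables. Write $\psi(z)=1/A(z)=\sum_{j\ge0}b_jz^j$. If $A$ were known, the smallest mean squared prediction error (MSPE) at lead time $h$ would be $\sigma_h^2=\sigma^2\sum_{j<h}b_j^2$. We assess a predictor $\hat x_{n+h}$, that is, a measurable function of $x_1,\dots,x_n$, by
$$\mathcal R_{n,h}(\hat x;A)=\frac{E(x_{n+h}-\hat x_{n+h})^2-\sigma_h^2}{\sigma_h^2}.\tag{1.2}$$
As in [10, 12], estimation and prediction use the same realization.

Suppose that $A$ has a simple root at 1 and no other unit root. For fixed $A$ and $h$, Ing, Lin and Yu [10] found the limit of $n\mathcal R_{n,h}$ for the plug-in and direct predictors. In the random walk model fitted with order one, it equals $2h$. Related expansions cover integrated AR($\infty$) processes [11], nearly unstable processes [1] and stable vector systems [16]. Phillips [14] let the lead time grow with $n$, and Hansen [8] improved on least squares near a unit root by averaging. These results concern particular predictors and particular root configurations. Ploberger and Phillips [15] gave limits for general procedures, but for cumulative loss and almost every parameter value. The finite-sample results for marginally stable systems in [6, 18] also concern cumulative loss, and their bounds can grow exponentially with the multiplicity of a unit root. For finite Markov chains, minimax prediction without a mixing assumption was studied by Han, Jana and Wu [7].

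The main result of this paper is that, for $n\ge n_0$ and $p+h\le n/\log^4n$,
$$c\,\frac{p+h}{n}\;\le\;\inf_{\hat x}\sup_{A\in\mathcal A_p}\mathcal R_{n,h}(\hat x;A)\;\le\;C\,\frac{(p+h)\log^4n}{n}.\tag{1.3}$$
Here and below, $p,h\ge1$, and $c$, $C$ and $n_0$ denote positive absolute constants that may change from line to line.

Two features of (1.3) deserve mention. First, the rate is linear in $p$. When $A(z)=(1-z)^p$, the accumulated excess error of least squares is asymptotic to $p(p+1)\sigma^2\log n$ (Wei [19]), compared with $p\sigma^2\log n$ in a stationary model. By (1.3), the quadratic cost of multiple unit roots can be avoided. Second, the order and the lead time enter through their sum. Since one parameter can already cost $h/n$, one might have expected $ph/n$.

Section 2 gives the lower bound in (1.3) and a larger, finite-sample lower bound for least squares. Section 3 constructs a predictor that attains the upper bound. Appendix A contains the proofs for Section 2, and Appendices B and C contain those for Section 3.

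## 2. Lower bounds for the MSPE

In this section $\sigma^2=1$, and the forecaster may know this. The first theorem applies to every predictor.

**Theorem 2.1.** *Assume model (1.1), $n\ge n_0$ and $p+h\le n/\log^4n$. Then every predictor satisfies*
$$\sup_{A\in\mathcal A_p}\mathcal R_{n,h}(\hat x;A)\ge c\,\frac{p+h}{n}.$$

Let $\hat x^{\rm LS}_{m+1}$ be the one-step predictor obtained by regressing $x_t$ on $x_{t-1},\dots,x_{t-p}$ for $t=1,\dots,m$, using the zero initial values. For $h=1$, the plug-in and direct methods both reduce to this predictor. Limits taken with $p$ fixed cannot be compared with (1.3), because of its logarithmic factor. The next theorem therefore covers sample sizes that are polynomial in $p$.

**Theorem 2.2.** *There are absolute integers $p_0$ and $C_0$ such that, if $p\ge p_0$, $A(z)=(1-z)^p$ and $p^{C_0}\le n\le p^p$, then*
$$\sum_{m=p^7}^{n-1}\mathcal R_{m,1}(\hat x^{\rm LS};A)\ge c\,p^2\log n.\tag{2.1}$$
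*In particular, $\mathcal R_{m,1}(\hat x^{\rm LS};A)\ge cp^2/m$ for some $m\in[p^7,p^{C_0}]$.*

## 3. A nearly minimax predictor

For a power series $F=\sum_sF_sz^s$, write
$$\|F\|^2=\sum_s|F_s|^2,\qquad [F]_h=\sum_{s<h}F_sz^s,\qquad DF=zF'.$$
Set $L=\log n$, $N=\lfloor n/2\rfloor$, $\bar p=\lfloor n/L^4\rfloor$, $k=1000$ and
$$K_j=j\kappa L,\qquad J=\lceil n/K_1\rceil,\qquad \tau=\frac{\kappa_1L^2}{n},\qquad \rho=e^{-\tau},\qquad y=\kappa_2L\tau.$$
Here $\kappa,\kappa_1,\kappa_2$ are large absolute constants, fixed in the proofs of Lemmas B.1 and C.2.

We first describe when a residual sequence resembles white noise. Let $f$ be a non-zero real polynomial of degree less than $N$, and define the radii
$$r_{j,l}=\exp\{-(4K_j+l)/N\},\qquad 1\le j\le J,\quad 1\le l\le2k-1.$$
For $1\le j\le J$, we say that $f$ passes *Test $j$* if
$$\min_{|z|=r_{j,l}}|f(z)|\ge e^{-K_j}\|f\|\qquad\text{for at least $k$ values of }l.\tag{3.1}$$
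Next, let $\xi$ be a polynomial with $N$ independent standard normal coefficients, and put
$$X_{f,l}(\omega)=\log|f(r_{1,l}e^{\mathrm i\omega})|-E\log|\xi(r_{1,l}e^{\mathrm i\omega})|,$$
$$Y_{f,l}(z)=\frac1{2\pi}\int_0^{2\pi}\frac{2ze^{-\mathrm i\omega}}{(1-ze^{-\mathrm i\omega})^2}X_{f,l}(\omega)\,d\omega.\tag{3.2}$$
We say that $f$ passes *Test 0* if
$$|Y_{f,l}(z)|\le10^{-4}\tau^{1/2}(1-|z|)^{-3/2}\tag{3.3}$$
for all $l$ and all $z\in n^{-4}(\mathbb Z+\mathrm i\mathbb Z)$ with $|z|\le1-\tau/4$. The *grade* $g(f)$ is the smallest $g\in\{0,\dots,J+1\}$ such that $f$ passes every Test $j$ with $g\le j\le J$. Multiplying $f$ by a non-zero constant does not change its grade.

The predictor $\tilde x_{n+h}$ is obtained as follows.

**Step 1.** For each $A^*\in\mathcal A_{\bar p}$, form the residual polynomial $\sum_{t=1}^N\{A^*(B)x_t\}z^{t-1}$. Among the $A^*$ whose residual polynomial has the smallest grade, let $\tilde A$ be one of smallest degree. The tests are closed conditions and each $\mathcal A_p$ is compact, so ties can be broken lexicographically.

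**Step 2.** Define
$$\tilde G=-D\tilde A/\tilde A,\qquad \Phi(z)=\exp\{-y\tilde G(\rho z)\},\qquad \Phi(z)\tilde A(z)=1-\sum_{s\ge1}c_sz^s.$$

**Step 3.** Set $\tilde x_t=x_t$ for $t\le n$, and $\tilde x_t=\sum_{s\ge1}c_s\tilde x_{t-s}$ for $t>n$.

The procedure uses neither $p$ nor $\sigma^2$, and its coefficients do not depend on $h$.

**Theorem 3.1.** *Assume model (1.1), $n\ge n_0$ and $p+h\le n/\log^4n$. Then, for every $\sigma^2>0$,*
$$\sup_{A\in\mathcal A_p}\mathcal R_{n,h}(\tilde x;A)\le C\,\frac{(p+h)\log^4n}{n}.$$

Combining this with Section 2 gives the following.

**Corollary 3.2.** *The bounds (1.3) hold. Moreover, for every sufficiently large $p$ there is an $m\in[p^7,p^{C_0}]$ such that*
$$\sup_{A\in\mathcal A_p}\mathcal R_{m,1}(\hat x^{\rm LS};A)\ge\frac{c\,p}{\log^4p}\,\sup_{A\in\mathcal A_p}\mathcal R_{m,1}(\tilde x;A).$$

**Remark 1.** Choosing the simplest model whose residuals look like noise follows Davies and Kovac [3]. Taking logarithms to make spectral noise additive is familiar from log-periodogram regression [5]. Non-explosiveness enters through the fact that the coefficients of $DA/A$ are bounded by $p$, however large the $b_j$ may be.

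**Remark 2.** Step 2 deals with the dependence between the estimate and the regressors, which is identified in [10] as the main obstacle under a unit root. Splitting the sample does not remove this dependence, because early innovations persist. The filter $\Phi$ is polynomially small in narrow frequency bands around the estimated roots on or near the unit circle. It makes the forecast error almost free of $\varepsilon_1,\dots,\varepsilon_N$, at a relative cost of order $y(p+h)$.

**Remark 3.** The sum $p+h$ comes from Newton's identities. With $\pi_0=p$ and $\pi_s=\sum_j\lambda_j^s$, they read $jb_j=\sum_{i<j}b_i\pi_{j-i}$, and hence
$$\sum_{i,j<h}b_ib_j\pi_{|i-j|}=\sum_{j<h}(p+2j)b_j^2\le(p+2h)\sum_{j<h}b_j^2.\tag{3.4}$$
In a stationary model, the left-hand side is the asymptotic constant of the direct predictor; compare Proposition II.1 of [16]. Lemma C.1 shows that the inequality in (3.4) survives Step 2, up to a constant factor.

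**Remark 4.** The proof of Theorem 3.1 uses normality and the zero initial values. The constants are large, and no efficient algorithm for Step 1 is claimed. Whether the factor $\log^4n$ can be removed is left open. For a fixed model and a fixed lead time, the expansions in [10] do not have this factor.

## Appendix A

**Proof of Theorem 2.1.** The numerator of (1.2) is the mean squared distance from $\hat x_{n+h}$ to the conditional mean of $x_{n+h}$. It suffices to prove the lower bound $ch/n$ in all cases, and the lower bound $cp/n$ when $p\ge2h$.

For the first bound, let $P_0$ and $P_1$ be the laws of the sample under the AR(1) coefficients $1$ and $a=1-1/n$. Their Kullback–Leibler divergence is $(2n^2)^{-1}\sum_{t<n}t\le1/4$. By Pinsker's inequality, their total variation distance is below $0.36$. The event $|x_n|\ge\sqrt n/4$ has $P_0$-probability at least $0.8$. On it, the conditional means $x_n$ and $a^hx_n$ differ by at least $h/(8\sqrt n)$. Hence, under one of the two laws, the predictor misses the conditional mean by at least $h/(16\sqrt n)$ with probability at least $0.2$. Since $\sigma_h^2\le h$ under both laws, the bound follows.

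For the second bound, take $A(z)=1-\theta(z)$, where $\theta(z)=\sum_{j=h}^p\theta_jz^j$, and give the $\theta_j$ independent $N(0,1/n)$ priors. Then $\sigma_h^2=1$, and the conditional mean is $\theta'v$, with $v=(x_{n+h-j})_{j=h}^p$. Let $V$ be the Gram matrix of the regressors $(x_{t-j})_{j=h}^p$, $t\le n$. The posterior law of $\theta'v$ is normal with variance $s^2=v'(V+nI)^{-1}v$. Thus, under the joint law of $\theta$ and the sample,
$$P(|\hat x_{n+h}-\theta'v|\ge s/2)\ge0.6.\tag{A.1}$$

Put
$$\Gamma(\omega)=\sum_{1\le t,u\le n,\ |t-u|<p}\varepsilon_t\varepsilon_u\cos\{(t-u)\omega\}.$$
The matrix of this quadratic form has trace $n$, operator norm at most $2p$ and squared Frobenius norm at most $2np$. Gaussian tail bounds give, for each $\omega$,
$$P(|\Gamma(\omega)|>2n)+P(|\theta(e^{\mathrm i\omega})|>1/4)\le Ce^{-cn/p}.$$
By Bernstein's derivative inequality, the maximum modulus of a trigonometric polynomial of degree at most $p$ is at most twice its maximum on $8p$ equally spaced points. So, with probability at least $1-Cpe^{-cn/p}\ge0.9$,
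$$\sup_\omega|\Gamma(\omega)|\le4n,\qquad\sup_\omega|\theta(e^{\mathrm i\omega})|\le1/2.\tag{A.2}$$

The second inequality in (A.2) implies that $A\in\mathcal A_p$ and that $A(B)$, acting on $\mathbb R^n$, has singular values in $[1/2,3/2]$. Since filters commute, (A.2) gives, for any unit vector $u$ with polynomial $u(z)=\sum_{j=h}^pu_jz^j$,
$$u'Vu\le\frac4{2\pi}\int_0^{2\pi}|u(e^{\mathrm i\omega})|^2\Gamma(\omega)\,d\omega\le16n.$$
Given any $\theta$ satisfying (A.2), $v$ is a centered normal vector of dimension at least $p/2$, with covariance at least $(4/9)I$. Hence $\|v\|^2\ge cp$ with conditional probability at least $0.9$. By (A.1), with joint probability at least $0.4$ we have both $A\in\mathcal A_p$ and $|\hat x_{n+h}-\theta'v|^2\ge cp/n$. This proves the second bound. □

For Theorem 2.2, let $A(z)=(1-z)^p$, let $v_t=(x_{t-1},\dots,x_{t-p})'$, and define
$$V_t=\sum_{i\le t}v_iv_i',\qquad M_t=\sum_{i\le t}v_i\varepsilon_i,\qquad Z_t=M_t'V_t^{-1}M_t,\qquad \ell_t=v_t'V_t^{-1}v_t.$$
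Almost surely, $V_t$ is invertible for $t>p$. The quantities $Z_t$ and $\ell_t$ do not depend on the basis chosen for the regressors, and $0\le Z_t\le\sum_{i\le t}\varepsilon_i^2$.

The regressors are obtained by applying the filters $z^j/(1-z)^p$, $1\le j\le p$, to the noise. These span the same space as $\{z/(1-z)\}^j$, $1\le j\le p$. That space consists of all series $\sum_{s\ge1}u(s)z^s$ with $u$ a polynomial of degree less than $p$.

**Lemma A.1.** *If $p$ is large and $t\ge p^7$, then $E\ell_t\ge cp^2/t$.*

**Proof.** There is a polynomial $\varphi$ of degree less than $p$ such that
$$\int_0^1\varphi^2(x)\,dx=1,\qquad\int_0^1(1-x)\varphi^2(x)\,dx\le C/p^2.$$
Indeed, by Gaussian quadrature, the minimum of the second integral is the distance from 1 to the largest zero of the shifted Legendre polynomial of degree $p$, which is $O(p^{-2})$; see [17], Section 6.21. The Legendre expansion and Markov's derivative inequality give $|\varphi|\le p$ and $|\varphi'|\le2p^3$ on $[0,1]$. Riemann sums of mesh $1/t$ therefore approximate both integrals within $Cp^4/t\le C/p^3$.

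The sequence $d_i=\sum_{s=1}^{i-1}\varphi(s/t)\varepsilon_{i-s}$ is a linear combination of the regressors, so $\ell_t\ge d_t^2/\sum_{i\le t}d_i^2$. Here $d_t$ is centered normal with variance at least $t/2$, and $E\sum_{i\le t}d_i^2\le Ct^2/p^2$. With probability at least $1/2$, the numerator exceeds $t/8$ and the denominator is at most ten times its mean. □

**Lemma A.2.** *If $p$ is large and $p^7\le n\le p^p$, then $EZ_n\le Cp^2\log p$.*

**Proof.** Use the basis $w(z)^j$, $1\le j\le p$, where $w(z)=z/\{n(1-z)\}$. The filter $w(B)$ is a contraction on $\mathbb R^n$, so $E\operatorname{tr}V_n\le pn$.

We first bound $V_n$ from below. Let $f(z)=\sum_{t=1}^n\varepsilon_tz^t$, and define $z_i$ by $w(z_i)=i/p^3$ for $1\le i\le p$. Then $1/2\le z_i\le1-p^2/(2n)$. Each $f(z_i)$ is normal with variance at least $1/4$. Hence the event
$$\Omega=\Big\{\|f\|\le n,\ \min_i|f(z_i)|\ge p^{-4p}\Big\}$$
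has probability at least $1-2n^{-3}$.

For a unit vector $u$, put $u(w)=\sum_{j=1}^pu_jw^j$ and $d(z)=u(w(z))f(z)$, so that $u'V_nu=\sum_{t\le n}d_t^2$. The Lagrange polynomials for the nodes $0,\dots,p$ have coefficients bounded by $(p+1)!$. Interpolating $x\mapsto u(x/p^3)$ therefore shows that $|u(i/p^3)|\ge p^{-5p}$ for some $i\ge1$. On $\Omega$, this gives $|d(z_i)|\ge p^{-9p}$. On the circle $|z|=1-1/n$ we have $|w|\le1$ and $|d|\le pn^{3/2}$. Cauchy's estimate yields
$$\sum_{t>n}|d_t|z_i^t\le n^3e^{-p^2/3}\le p^{-9p}/2.$$
It follows that $u'V_nu\ge p^{-18p}/(4n)$. Thus $V_n\ge\eta I$ on $\Omega$, with $\eta=p^{-20p}$.

We now use the method of mixtures [4]. Integrate the identity $E\exp(u'M_n-u'V_nu/2)=1$ over $u\sim N(0,\eta^{-1}I)$. Jensen's inequality then gives
$$E\,M_n'(V_n+\eta I)^{-1}M_n\le E\log\det(I+V_n/\eta)\le p\log(1+n/\eta)\le Cp^2\log p.$$
On $\Omega$, $Z_n$ is at most twice the quadratic form on the left. The complement of $\Omega$ contributes $O(n^{-1/2})$ to $EZ_n$, by the Cauchy–Schwarz inequality. □

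**Proof of Theorem 2.2.** Let $\Delta_t=v_t'V_{t-1}^{-1}M_{t-1}$, so that $\mathcal R_{t-1,1}(\hat x^{\rm LS};A)=E\Delta_t^2$. The recursion for the residual sum of squares, used as in Lai and Wei [13] and Wei [19], is
$$Z_t-Z_{t-1}=\varepsilon_t^2-(1-\ell_t)(\varepsilon_t-\Delta_t)^2.$$
Both $\ell_t$ and $\Delta_t$ are determined by $\varepsilon_1,\dots,\varepsilon_{t-1}$. Hence
$$E\Delta_t^2\ge E(1-\ell_t)\Delta_t^2=E\ell_t-E(Z_t-Z_{t-1}).$$
Sum over $p^7<t\le n$. By Lemmas A.1 and A.2, the sum is at least $cp^2\log(n/p^7)-Cp^2\log p$. This gives (2.1) when $C_0$ is large. The last assertion follows by taking $n=p^{C_0}$. □

## Appendix B

In Appendices B and C, the assumptions of Theorem 3.1 are in force and $n_0$ is large. By scale equivariance we may take $\sigma=1$. Write
$$\varepsilon(z)=\sum_{t=1}^N\varepsilon_tz^{t-1},\qquad R=\tilde A/A,\qquad q=DR/R,$$
and let $e(z)$ be the residual polynomial of $\tilde A$. The function $R$ is analytic and zero-free in the open unit disk, and we take $\log R(0)=0$. By (1.1) and Step 1,
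$$e\equiv R\,\varepsilon\pmod{z^N},\qquad g(e)\le g(\varepsilon).\tag{B.1}$$

We use the following form of Theorem 1(i) of Chen, Dafnis and Paouris [2]. If $\xi$ is a standard normal vector and the orthogonal projections $\Pi_a$ satisfy $\sum_a\Pi_a\le\Lambda I$, then, for non-negative measurable functions $F_a$,
$$E\prod_aF_a(\Pi_a\xi)\le\prod_a\{EF_a(\Pi_a\xi)^\Lambda\}^{1/\Lambda}.\tag{B.2}$$

**Lemma B.1.** *The constants $\kappa$ and $\kappa_1$ can be chosen so that*
$$P\{g(\varepsilon)=j\}\le e^{-kK_j/4},\qquad1\le j\le J+1.$$

**Proof.** In this proof, $c$ and $C$ do not depend on $\kappa$ or $\kappa_1$. If $g(\varepsilon)=j$, then $\varepsilon$ fails Test $j-1$. It therefore suffices to bound the failure probability by $e^{-kK_j/2}$ for Test $j\ge1$, and by $e^{-kK_1/4}$ for Test 0.

*Test $j\ge1$.* Write $K=K_j\le2n$ and take $\kappa\ge10$. The radii $r_{j,l}$ exceed $c$ and are separated by at least $c/n$. The event $\|\varepsilon\|>e^{K/10}$ has probability at most $e^{-kK}$.

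Choose an even integer $M_0\in[n^3e^K,2n^3e^K]$. On each circle, place grid points at the angles $(2a+1)\pi/M_0$. None of these points is real, and on each circle the sum of $1/|\operatorname{Im}z|$ over the grid is at most $CM_0\log M_0\le n^Ce^K$. Suppose that the test fails and $\|\varepsilon\|\le e^{K/10}$. Since $|\varepsilon'(z)|\le n^2\|\varepsilon\|$ in the unit disk, there are grid points $z_1,\dots,z_k$ on distinct circles with $|\varepsilon(z_i)|\le2e^{-0.9K}$ for every $i$.

Fix such points. Consider the linear map from the first $2k$ coefficients of $\varepsilon$ to the real and imaginary parts of the $\varepsilon(z_i)$. By Vandermonde's formula, its determinant has modulus
$$\prod_i|\operatorname{Im}z_i|\prod_{i<i'}|z_i-z_{i'}|^2|z_i-\bar z_{i'}|^2\ge n^{-C}\prod_i|\operatorname{Im}z_i|.$$
Conditioning on the other coefficients, we see that the $k$ inequalities hold together with probability at most $n^Ce^{-1.8kK}/\prod_i|\operatorname{Im}z_i|$. Summing over circles and grid points gives $n^Ce^{-0.8kK}$. The required bound follows for large $\kappa$, which we now fix.

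*Test 0.* Fix $l$, and write $r=r_{1,l}=e^{-\delta_0}$, $M=\lceil1/\delta_0\rceil$ and $X=X_{\varepsilon,l}$. Then $M\ge cn/(\kappa L)$. A centered normal vector $\zeta$ in the plane with $E|\zeta|^2=1$ satisfies $E|\zeta|^{\pm1/2}\le C$, because one of its coordinates has variance at least $1/2$. Hence $Ee^{|X(\omega)|/2}\le C$. As $EX(\omega)=0$, it follows that
$$Ee^{uX(\omega)}\le e^{Cu^2},\qquad|u|\le1/4.\tag{B.3}$$

Fix $\omega$ and put $\omega_a=\omega+2\pi a/M$, $0\le a<M$. Let $\Pi_a$ project $\mathbb R^N$ onto the span of the real and imaginary parts of $(r^te^{\mathrm it\omega_a})_{0\le t<N}$. The Gram matrix of these two vectors has eigenvalues
$$\frac12\Big(\sum_{t<N}r^{2t}\pm\Big|\sum_{t<N}r^{2t}e^{2\mathrm it\omega_a}\Big|\Big).$$
Suppose that $\omega_a$ is at distance at least $1/M$ from $\pi\mathbb Z$, which excludes at most two values of $a$. Since
$$|1-r^2e^{2\mathrm i\omega_a}|^2=(1-r^2)^2+4r^2\sin^2\omega_a,$$
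the modulus of the second sum is then at most $2^{-1/2}+o(1)$ times the first sum. Both eigenvalues therefore exceed $cM$.

For any polynomial $v$, the discrete Parseval identity and the Cauchy–Schwarz inequality give
$$\sum_a|v(re^{\mathrm i\omega_a})|^2\le\frac{M\|v\|^2}{1-r^{2M}}\le2M\|v\|^2.$$
Consequently, $\sum_a\Pi_a\le\Lambda I$ for an absolute constant $\Lambda$.

Let $\varphi$ be the real or imaginary part of the kernel in (3.2), and put $d=1-|z|\ge\tau/4\ge1/M$. Then $|\varphi|\le2d^{-2}$ and $M^{-1}\sum_a\varphi(\omega_a)^2\le Cd^{-3}$. The integral $(2\pi)^{-1}\int\varphi X$ is the average over $\omega$ of $M^{-1}\sum_a\varphi(\omega_a)X(\omega_a)$. Jensen's inequality, (B.2) and (B.3) yield
$$E\exp\Big(\frac u{2\pi}\int\varphi X\Big)\le\exp\Big(\frac{Cu^2}{Md^3}\Big),\qquad|u|\le cMd^2.$$
Take $u=\pm c'M\tau^{1/2}d^{3/2}$, with $c'$ small. It follows that (3.3) fails at a given $z$ with probability at most $4e^{-cM\tau}\le4n^{-c\kappa_1/\kappa}$. There are at most $Cn^8$ pairs $(l,z)$, so a large $\kappa_1$ completes the proof. □

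The next lemma is deterministic. It converts the grades of the two noise sequences into bounds on $R$.

**Lemma B.2.** (i) *If $g(\varepsilon)=j\ge1$, then the first $2n$ coefficients of $R$ and of $1/R$ are bounded in modulus by $e^{30K_j}$.*

(ii) *If $g(\varepsilon)=0$, then $\tilde A\in\mathcal A_p$. Moreover, for $|z|=e^{-\delta}$ with $\tau\le\delta\le1$,*
$$\delta|q(z)|\le\frac1{100}\Big(\frac\tau\delta\Big)^{1/2},\qquad|\log R(z)|\le\Big(\frac\tau\delta\Big)^{1/2}.\tag{B.4}$$

**Proof.** Suppose that $\varepsilon$ and $e$ both pass Test $j$ for some $1\le j\le J$, and write $K=K_j$. Each satisfies (3.1) on a majority of the circles, so both satisfy it on a common circle $|z|=r$. Put $f=\varepsilon/\|\varepsilon\|$, $\tilde f=e/\|e\|$ and
$$H=fD\tilde f-\tilde fDf-qf\tilde f.$$
This expression would vanish if $\tilde f$ were a constant multiple of $Rf$. Hence (B.1) gives $H\equiv0\pmod{z^N}$.

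The coefficients of $q$ are differences of power sums of inverse roots, so they are bounded by $2\bar p\le n$. The coefficients of $H$ are therefore bounded by $2N+nN\le n^2$. On $|z|=r$, we obtain
$$\Big|D\log\frac{\tilde f}{Rf}\Big|=\Big|\frac H{f\tilde f}\Big|\le\frac{n^2r^N}{1-r}\,e^{2K}\le n^3e^{-2K}.$$
Integrating around the circle shows that, for some constant $\gamma$,
$$\big|\log|R|-\log|\tilde f|+\log|f|-\gamma\big|\le n^{-2}\qquad\text{on }|z|=r.\tag{B.5}$$

(i) Let $j\le J$. By (B.1), both polynomials pass Test $j$, so (B.5) applies. On the circle, $|f|$ and $|\tilde f|$ lie between $e^{-K}$ and $\sqrt n$. Thus the oscillation of $\log|R|$ is at most $3K$. Its mean is $\log|R(0)|=0$, so $|R^{\pm1}|\le e^{3K}$ there. Since $r^{-2n}\le e^{25K}$, Cauchy's estimate proves the claim. If $j=J+1$, use instead $|R^{\pm1}|\le3^n$ on $|z|=1/2$, together with $K_j\ge n$.

(ii) The true polynomial has residual grade zero, so Step 1 gives $g(e)=0$ and $\deg\tilde A\le p$. Apply (B.5) with $j=1$, on the common circle of radius $r=r_{1,l}$. The kernel in (3.2) equals $2\sum_{s\ge1}sz^se^{-\mathrm is\omega}$. It annihilates constants and maps $\log|R(re^{\mathrm i\omega})|$ to $q(rz)$. Its mean modulus is $2|z|/(1-|z|^2)$. Hence
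$$|q(rz)-Y_{e,l}(z)+Y_{\varepsilon,l}(z)|\le1/n,\qquad|z|\le1-\tau/4.$$
In this disk, $|q'|\le n^3$. Round the coordinates of $z$ toward zero to a lattice point and apply (3.3). Since $1/n=o(\tau^{1/2})$, we get
$$|q(rz)|\le3\cdot10^{-4}\tau^{1/2}(1-|z|)^{-3/2},\qquad|z|\le1-\tau/4.$$
Because $-\log r=o(\tau)$, we have $1-e^{-\delta}/r\ge\delta/4$ for $\tau\le\delta\le1$. This gives the first inequality in (B.4). The second follows from
$$\log R(e^{-\delta+\mathrm i\omega})=\int_\delta^\infty q(e^{-t+\mathrm i\omega})\,dt,$$
where, for $t>1$, Schwarz's lemma bounds the integrand by $e^{1-t}\tau^{1/2}/100$. □

## Appendix C

Define
$$\tilde\psi=1/\tilde A,\qquad Q=[\tilde\psi/\Phi]_h,\qquad W=\Phi R,\qquad\mathcal P(\zeta)=\frac{1-|\zeta|^2}{|1-\zeta|^2}.$$
When $\tilde A\in\mathcal A_p$, with inverse roots $\tilde\lambda_1,\dots,\tilde\lambda_p$, put
$$S(z)=\sum_{j=1}^p\mathcal P(\lambda_jz),\qquad\tilde S(z)=\sum_{j=1}^p\mathcal P(\tilde\lambda_jz)=p+2\operatorname{Re}\tilde G(z).$$
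These functions are positive and harmonic in the unit disk, and
$$S-\tilde S=2\operatorname{Re}q,\qquad|\Phi(z)|=\exp\{y(p-\tilde S(\rho z))/2\}.\tag{C.1}$$
Note that $p,h\le\bar p$ and $\tau\bar p\le y\bar p=O(1/L)$.

The first lemma involves $\tilde A$ alone. It can thus be applied with $\bar p$ in place of $p$, whatever the grade of $\varepsilon$.

**Lemma C.1.** *If $\tilde A\in\mathcal A_p$ and $p,h\le\bar p$, then*
$$\max\{\|Q\|^2,\|Q\Phi\|^2\}\le\{1+Cy(p+h)\}\,\|[\tilde\psi]_h\|^2.\tag{C.2}$$
*Moreover, for $0<\delta\le1/h$,*
$$\frac1{2\pi}\int_0^{2\pi}|Q(e^{-1/n+\mathrm i\omega})|^2\,\tilde S(e^{-\delta+\mathrm i\omega})\,d\omega\le12(p+2h)\|Q\|^2.\tag{C.3}$$

**Proof.** Let $\pi_0=p$ and $\pi_s=\sum_j\tilde\lambda_j^s$. For a real polynomial $F$ of degree less than $h$ and a smooth function $\varphi$ on $[0,\infty)$, define
$$I(F,\varphi)=\sum_{i,j<h}F_iF_j\,\pi_{|i-j|}\,\varphi(|i-j|).$$
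For $\varphi(s)=e^{-\delta s}$, this equals $(2\pi)^{-1}\int|F(e^{\mathrm i\omega})|^2\tilde S(e^{-\delta+\mathrm i\omega})\,d\omega$, which is non-negative. Letting $\delta\to0$ shows that the matrix $(\pi_{|i-j|})$ defines a positive semi-definite form $\langle\cdot,\cdot\rangle$. Put
$$\mathcal N(F)=\max_{m\le h}\langle[F]_m,[F]_m\rangle.$$

Set $a(i,j)=\varphi(|i-j|)$ for $i,j<h$, and $a(i,j)=0$ if either index equals $h$. Summation by parts in both indices gives
$$I(F,\varphi)=\sum_{m,l=1}^h\{a(m-1,l-1)-a(m,l-1)-a(m-1,l)+a(m,l)\}\,\langle[F]_m,[F]_l\rangle.$$
For $m,l<h$, the coefficient in braces is bounded by $\sup|\varphi''|$ if $m\ne l$, and by $2\sup|\varphi'|$ if $m=l$. It is bounded by $\sup|\varphi'|$ if exactly one index equals $h$, and it equals $\varphi(0)$ if both do. By the Cauchy–Schwarz inequality,
$$|I(F,\varphi)|\le\big(|\varphi(0)|+4h\sup|\varphi'|+h^2\sup|\varphi''|\big)\mathcal N(F).$$
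In particular, for $\delta\le1/h$,
$$I(F,e^{-\delta s})\le6\mathcal N(F),\qquad|I(F,se^{-\delta s})|\le6h\mathcal N(F).\tag{C.4}$$

For $0\le u\le y$, let $F=[\tilde\psi(z)\exp\{u\tilde G(\rho z)\}]_h$. This polynomial equals $[\tilde\psi]_h$ at $u=0$ and $Q$ at $u=y$. Logarithmic differentiation in $z$ gives
$$jF_j=\sum_{i<j}F_i\,\pi_{j-i}\{1+u(j-i)\rho^{j-i}\},\qquad j<h.$$
Multiplying by $2F_j$ and summing over $j<m$, we obtain
$$\langle[F]_m,[F]_m\rangle+uI([F]_m,s\rho^s)=\sum_{j<m}(p+2j)F_j^2.$$
By (C.4), $\mathcal N(F)\le(p+2h)\|F\|^2+6yh\mathcal N(F)$. Since $yh\le1/12$,
$$\mathcal N(F)\le2(p+2h)\|F\|^2.\tag{C.5}$$
Differentiating in $u$ now gives
$$\frac d{du}\|F\|^2=I(F,\rho^s)-p\|F\|^2\le12(p+2h)\|F\|^2.$$
Thus $\|Q\|^2\le e^{12y(p+2h)}\|[\tilde\psi]_h\|^2$. By (C.1), $|\Phi|^2\le e^{yp}$ on the unit circle, and (C.2) follows.

Finally, every truncation of $Q(e^{-1/n}z)$ is a convex combination of truncations of $Q$. Hence $\mathcal N(Q(e^{-1/n}\,\cdot))\le\mathcal N(Q)$, and (C.3) follows from (C.4) and (C.5). □

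The next lemma shows that $W$ suppresses the early innovations.

**Lemma C.2.** *The constant $\kappa_2$ can be chosen so that, whenever $g(\varepsilon)=0$,*
$$\sup_{|z|=e^{-1/n}}|W(z)|\le C,\qquad\max_{n/2\le s\le2n}|W_s|\le Cn^{-10}.$$

**Proof.** For each $\omega$, write $w=\rho e^{\mathrm i\omega}$ and $m(\omega)=\tau\tilde S(w)$. By (B.4) and (C.1),
$$|\tau S(w)-m(\omega)|\le1/50,\qquad|\log R(w)|\le1.\tag{C.6}$$
Call an inverse root $\lambda$ *near* $\omega$ if $|1-\lambda w|<4\tau$. In that case $\tau\mathcal P(\lambda w)\ge1/16$, because $1-|\lambda w|^2\ge\tau$. Let $\mathcal E$ be the set of $\omega$ near which $A$ has an inverse root. It is a union of at most $p$ open arcs. By (C.6), on its closure,
$$m(\omega)\ge1/25,\qquad\tau S(w)\le2m(\omega).\tag{C.7}$$

Let $z=e^{a+\mathrm i\omega}$, where either $a=-1/n$, or $\omega\notin\mathcal E$ and $-1/n\le a\le\tau/2$. Then $|z-w|\le2\tau$. We bound the contribution of each inverse root to $\log|R(z)/R(w)|$.

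If $\lambda$ is not near $\omega$, every $z'$ on the segment from $w$ to $z$ satisfies
$$|1-\lambda z'|\ge|1-\lambda w|/2,\qquad\big|1-|\lambda z'|^2\big|\le C(1-|\lambda w|^2).$$
Since $\partial_a\log|1-\lambda e^{a+\mathrm i\omega}|=\{1-\mathcal P(\lambda e^{a+\mathrm i\omega})\}/2$, the contribution of $\lambda$ is at most $C\tau\{1+\mathcal P(\lambda w)\}$.

A near inverse root of $\tilde A$ contributes at most $\log12$. A near inverse root of $A$ can occur only when $a=-1/n$, and it then contributes at most $\log(8\tau n)$. In both cases, the contribution is at most $L\le16L\tau\mathcal P(\lambda w)$.

Adding these bounds and using (C.6) and (C.7), we obtain
$$\log|R(z)|\le C+CLm(\omega).$$
Harnack's inequality gives $\tilde S(\rho z)\ge c\tilde S(w)$, so (C.1) yields
$$\log|\Phi(z)|\le1-c\kappa_2Lm(\omega).$$
The constants in these two bounds do not depend on $\kappa_2$. We may thus fix $\kappa_2$ so that
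$$|W(z)|\le Cn^{-250\,m(\omega)}.\tag{C.8}$$
This proves the first assertion.

For the second, consider the contour that follows $|z|=e^{-1/n}$ over $\mathcal E$ and $|z|=e^{\tau/2}$ elsewhere, with radial segments at the endpoints of the arcs of $\mathcal E$. By the definition of $\mathcal E$, $A$ has no zero on or inside this contour. Also, $\Phi$ is analytic for $|z|<e^\tau$. So Cauchy's formula for $W_s$ applies. The contour has length at most $C(1+p\tau)\le C$. On its inner and radial parts, (C.7) and (C.8) give $|W|\le Cn^{-10}$, while $|z|^{-s-1}\le C$. On its outer parts, $|W|\le C$ and $|z|^{-s-1}\le e^{-\tau n/4}\le n^{-10}$. □

**Lemma C.3.** *Let $\mathcal D$ be the set of powers of $1/2$ in $[\tau,1/h]$. If $g(\varepsilon)=0$ and $z=e^{-1/n+\mathrm i\omega}$, then*
$$|\Phi(z)\{R(z)-1\}|^2\le C\tau L\Big\{h+\sum_{\delta\in\mathcal D}\tilde S(e^{-\delta+\mathrm i\omega})\Big\}.$$

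**Proof.** Let $d$ be the minimum of 1 and the numbers $|1-\lambda e^{\mathrm i\omega}|$, where $\lambda$ ranges over the inverse roots of $A$ and $\tilde A$. Put $d_+=\max(d,4L\tau)$. We claim that
$$|\Phi(z)\{R(z)-1\}|^2\le C\tau L/d_+.\tag{C.9}$$
If $d<4L\tau$, this follows from Lemma C.2 and $|\Phi(z)|\le C$.

Suppose that $d\ge4L\tau$. For $|\zeta|\le1$, every inverse root satisfies $|1-\lambda e^{\mathrm i\omega+d\zeta/4}|\ge2d/3$. Hence
$$F(\zeta)=\log R(e^{\mathrm i\omega+d\zeta/4})$$
continues analytically to this disk, with $|F'|\le p$. On the chord $\operatorname{Re}\zeta=-1/L$, (B.4) gives $|F|\le(4L\tau/d)^{1/2}\le1$. Therefore $|F|\le1+2p\le n$ on the whole disk.

As in the classical two-constants theorem, apply the maximum principle to
$$F(\zeta)\exp\{4L(\zeta^2-2\zeta)\}\qquad\text{on }\{|\zeta|\le1,\ \operatorname{Re}\zeta\ge-1/L\}.$$
The exponential factor has modulus at most $e^{12}$ on the chord and at most $n^{-2}$ on the circular arc. It is at least 1 at the point $\zeta=-4/(nd)\in[-1/L,0]$, which corresponds to $z$. Thus
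$$|\log R(z)|\le e^{12}(4L\tau/d)^{1/2}+1/n\le C(L\tau/d)^{1/2}\le C,$$
and (C.9) follows.

If $d_+\ge1/(2h)$, the lemma follows at once from (C.9). Otherwise, choose $\delta\in\mathcal D$ with $d_+\le\delta<2d_+$, and put $w=e^{-\delta+\mathrm i\omega}$. Some inverse root of $A$ or $\tilde A$ satisfies $|1-\lambda w|\le2\delta$, and so $\mathcal P(\lambda w)\ge1/(5\delta)$. By (B.4) and (C.1), $|S(w)-\tilde S(w)|\le1/(50\delta)$. Hence $\tilde S(w)\ge1/(6\delta)\ge1/(12d_+)$, and (C.9) again gives the lemma. □

**Proof of Theorem 3.1.** Let $T=QW$, so that $T\equiv\psi\pmod{z^h}$. Solving the recursion in Step 3 gives
$$x_{n+h}-\tilde x_{n+h}=Q(B)\Phi(B)\tilde A(B)x_{n+h}=\sum_{j<h}b_j\varepsilon_{n+h-j}+U,$$
where
$$U=\sum_{t=1}^nT_{n+h-t}\,\varepsilon_t.$$
Since $U$ is a function of $\varepsilon_1,\dots,\varepsilon_n$, we have $\mathcal R_{n,h}(\tilde x;A)=EU^2/\sigma_h^2$. We shall also use the identity
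$$[\tilde\psi]_h=\big[\,[\psi]_h/R\,\big]_h.\tag{C.10}$$

*The event $g(\varepsilon)=0$.* By (B.4), $|\log R|\le1$ on $|z|=e^{-1/h}$. Parseval's identity on this circle and (C.10) give $\|[\tilde\psi]_h\|\le C\sigma_h$. By (C.2), also $\|Q\|\le C\sigma_h$.

Write $T=Q\Phi+Q\Phi(R-1)$, and note that $[Q\Phi]_h=[\tilde\psi]_h$. Then
$$\sum_{s=h}^{2n}T_s^2\le2\big(\|Q\Phi\|^2-\|[\tilde\psi]_h\|^2\big)+C\int_0^{2\pi}\big|\{Q\Phi(R-1)\}(e^{-1/n+\mathrm i\omega})\big|^2\,d\omega.$$
The set $\mathcal D$ has at most $2L$ elements. Lemmas C.1 and C.3 therefore give
$$\sum_{s=h}^{2n}T_s^2\le C(y+\tau L^2)(p+h)\sigma_h^2\le C\,\frac{(p+h)L^4}{n}\,\sigma_h^2.\tag{C.11}$$

Split $U=U_1+U_2$, where $U_1$ contains the terms with $t>N$. The filter $T$ and the grade $g(\varepsilon)$ are functions of $\varepsilon_1,\dots,\varepsilon_N$. Conditioning on these variables shows that $E[U_1^2;\,g(\varepsilon)=0]$ is at most the right-hand side of (C.11).

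For $t\le N$, the coefficient $T_{n+h-t}=\sum_{j<h}Q_jW_{n+h-t-j}$ involves only those $W_s$ with $n/2\le s\le2n$. By Lemma C.2, its modulus is at most $C\sqrt h\,n^{-10}\sigma_h$. The Cauchy–Schwarz inequality, which needs no independence, gives
$$E[U_2^2;\,g(\varepsilon)=0]\le Cn^{-17}\sigma_h^2.$$

*The events $g(\varepsilon)=j\ge1$.* Lemma B.2(i) and (C.10) give $\|[\tilde\psi]_h\|\le ne^{30K_j}\sigma_h$. By (C.2), applied with $\bar p$, we have $\|Q\Phi\|\le C\|[\tilde\psi]_h\|$. Since $T=(Q\Phi)R$, a second use of Lemma B.2(i) gives $|T_s|\le Cn^{3/2}e^{60K_j}\sigma_h$ for $s<2n$. Therefore
$$U^2\le Cn^4e^{120K_j}\sigma_h^2\sum_{t=1}^n\varepsilon_t^2.$$
By the Cauchy–Schwarz inequality and Lemma B.1, with $k=1000$ and $\kappa\ge10$,
$$\sum_{j=1}^{J+1}E[U^2;\,g(\varepsilon)=j]\le Cn^5\sigma_h^2\sum_{j\ge1}e^{120K_j-125K_j}\le\frac{C\sigma_h^2}{n}.$$
Adding the three bounds proves the theorem. □

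## References

[1] Chan, N.H., Ing, C.-K. and Zhang, R. (2019). Nearly unstable processes: A prediction perspective. *Statist. Sinica* **29** 139–163.

[2] Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* **280** 643–689.

[3] Davies, P.L. and Kovac, A. (2001). Local extremes, runs, strings and multiresolution. *Ann. Statist.* **29** 1–65.

[4] de la Peña, V.H., Lai, T.L. and Shao, Q.-M. (2009). *Self-Normalized Processes*. Berlin: Springer.

[5] Geweke, J. and Porter-Hudak, S. (1983). The estimation and application of long memory time series models. *J. Time Ser. Anal.* **4** 221–238.

[6] Ghai, U., Lee, H., Singh, K., Zhang, C. and Zhang, Y. (2020). No-regret prediction in marginally stable systems. In *Conference on Learning Theory*. arXiv:2002.02064.

[7] Han, Y., Jana, S. and Wu, Y. (2021). Optimal prediction of Markov chains with and without spectral gap. arXiv:2106.13947.

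[8] Hansen, B.E. (2010). Averaging estimators for autoregressions with a near unit root. *J. Econometrics* **158** 142–155.

[9] Ing, C.-K. (2004). Selecting optimal multistep predictors for autoregressive processes of unknown order. *Ann. Statist.* **32** 693–722.

[10] Ing, C.-K., Lin, J.-L. and Yu, S.-H. (2009). Toward optimal multistep forecasts in non-stationary autoregressions. *Bernoulli* **15** 402–437.

[11] Ing, C.-K., Sin, C.-Y. and Yu, S.-H. (2010). Prediction errors in nonstationary autoregressions of infinite order. *Econometric Theory* **26** 774–803.

[12] Ing, C.-K. and Wei, C.-Z. (2005). Order selection for same-realization predictions in autoregressive processes. *Ann. Statist.* **33** 2423–2474.

[13] Lai, T.L. and Wei, C.Z. (1982). Least squares estimates in stochastic regression models with applications to identification and control of dynamic systems. *Ann. Statist.* **10** 154–166.

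[14] Phillips, P.C.B. (1998). Impulse response and forecast error variance asymptotics in nonstationary VARs. *J. Econometrics* **83** 21–56.

[15] Ploberger, W. and Phillips, P.C.B. (2003). Empirical limits for time series econometric models. *Econometrica* **71** 627–673.

[16] Somalwar, A., Lee, B.D., Pappas, G.J. and Matni, N. (2026). Statistical efficiency of single- and multi-step models for forecasting and control. arXiv:2603.23465.

[17] Szegő, G. (1975). *Orthogonal Polynomials*, 4th ed. Providence, RI: Amer. Math. Soc.

[18] Tsiamis, A. and Pappas, G. (2020). Online learning of the Kalman filter with logarithmic regret. arXiv:2002.05141.

[19] Wei, C.Z. (1987). Adaptive prediction by least squares predictors in stochastic regression models with applications to time series. *Ann. Statist.* **15** 1667–1682.
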